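# Naji's theorem with bounded width, and circle graphs in logarithmic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naji's theorem says that a graph is a circle graph if and only if a certain linear system over $\mathbb F_2$ is consistent. We prove that if the system is inconsistent, then $0=1$ can be derived by adding its equations one at a time while never holding more than 12 variables. So a graph is a circle graph if and only if an explicit auxiliary graph of polynomial size is bipartite. We use this to show that recognition and isomorphism of circle graphs are complete for deterministic logspace, that fixed-point logic with counting captures polynomial time on circle graphs, and that circle graphs have bounded Weisfeiler–Leman dimension.

## 1. Introduction

A *circle graph* is the intersection graph of a *chord diagram*, a finite set of chords of a circle with distinct ends.

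Let $G=(V,E)$ be a simple graph on $n$ vertices, and write $v\sim w$ for adjacency. Take a variable $[vw]$ over $\mathbb F_2$ for each ordered pair of distinct vertices. The *Naji forms* of $G$ are the following, for distinct $x,v,w$:

$$
\begin{aligned}
N_1(v,w)&=[vw]+[wv]+1 &&\text{if } v\sim w,\\
N_2(x;v,w)&=[xv]+[xw] &&\text{if } v\sim w,\ x\not\sim v,\ x\not\sim w,\\
N_3(x;v,w)&=[xv]+[xw]+[vw]+[wv]+1 &&\text{if } v\not\sim w,\ x\sim v,\ x\sim w.
\end{aligned}
$$

A *solution* is an assignment $[vw]\mapsto\beta(v,w)$ at which all Naji forms vanish.

**Naji's theorem** [19]. *$G$ is a circle graph if and only if a solution exists.*

### Previous results

Shorter proofs of Naji's theorem were given by Gasse [9], Traldi [24], and Geelen and Lee [10]. Traldi also determined all solutions for prime circle graphs. The theorem reduces recognition to linear algebra over $\mathbb F_2$, and so places it in $\oplus\mathsf L\subseteq\mathsf{NC}^2$ [3].

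In sequential time, Paul and Rutter [21] recognize circle graphs in linear time. Kalisz, Klavík and Zeman [16] test isomorphism in almost linear time, and in linear time when diagrams are given. They ask for the Weisfeiler–Leman (WL) dimension of circle graphs.

To my knowledge, logspace algorithms and bounds on the WL dimension were known only for subclasses:

- Proper circular-arc graphs [17] and cographs [13] can be canonized in logspace.
- Fixed-point logic with counting (FPC) captures polynomial time on permutation graphs [13], and their WL dimension is at most 18 [14].

The general theorems for excluded minors [11] and bounded rank-width [12] do not cover circle graphs.

### New results

A *$k$-walk* is a sequence of affine forms, each involving at most $k$ variables, in which consecutive forms differ by a Naji form. A *refutation of width $k$* is a $k$-walk from $0$ to $1$.

Let $\Gamma(G)$ be the graph whose vertices are the affine forms involving at most 12 variables, with $f$ adjacent to $g$ when $f+g+1$ is zero or a Naji form.

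**Theorem 1.** *For every graph $G$ the following are equivalent.*

1. *$G$ is a circle graph.*
2. *There is no refutation of width 12.*
3. *$\Gamma(G)$ is bipartite.*

Naji's theorem is the equivalence of (1) and (2) with no bound on the width. Such a bound does not follow from the equations being short. For example, an inconsistent Tseitin system on a 4-regular expander has four variables per equation but needs linear width, since some partial sum is supported on a balanced edge cut.

**Theorem 2.** *There is a deterministic logspace algorithm that decides whether a graph is a circle graph and, if so, outputs a canonical labelling and a canonical chord diagram. Recognition and isomorphism of circle graphs are $\mathsf L$-complete under $\mathsf{NC}^1$ reductions.*

Here "canonical" means that isomorphic inputs give the same relabelled graph and the same diagram for it.

**Theorem 3.** *The class of circle graphs is FPC-definable and has an FPC-definable canonization. Hence FPC captures polynomial time on circle graphs. Moreover, there is an absolute constant $k$ such that the $k$-dimensional WL algorithm distinguishes each circle graph from every graph not isomorphic to it.*

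Thus the dimension asked for in [16] is finite; we do not determine its value. We also show that the split decomposition of an arbitrary connected graph is computable in logspace (Proposition 12).

## 2. Preliminaries

Let $A$ be the adjacency matrix of $G$ over $\mathbb F_2$, with zero diagonal. We write $N(v)$ for the neighbourhood of $v$, and $N[v]=N(v)\cup\{v\}$. A vertex $v\notin B$ is *mixed* on a set $B$ if it has both a neighbour and a non-neighbour in $B$. A *module* is a set on which no vertex is mixed.

A *split* of a connected graph is a partition $(X,Y)$ of its vertices, with $|X|,|Y|\ge2$, such that the edges between $X$ and $Y$ form a complete bipartite graph. A graph is *prime* if it is connected, has at least five vertices, and has no split.

Circle graphs are closed under disjoint union and under composition along a split [1]. So a minimal non-circle induced subgraph is connected and has no split.

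For linear forms $f,g$, write $f\approx_k g$ if there is a $k$-walk from $f$ to $g$ or to $g+1$. This is an equivalence relation on the linear forms with at most $k$ variables. Adding a fixed form to every member of a walk shows that

$$
f\approx_k g\ \Longrightarrow\ f+h\approx_{k+j}g+h\qquad\text{if $h$ has at most $j$ variables.}\tag{1}
$$

The following *free moves* on a term of a sum do not increase the number of terms:

- Replace $[vw]$ by $[wv]$ when $v\sim w$, using $N_1$.
- Replace $[xv]$ by $[xw]$ when $v$ and $w$ lie in the same component of $G-N[x]$, using $N_2$ along a path.

We bound widths by counting written terms, so accidental cancellations do no harm.

## 3. The main step

**Proposition 4.** *Let $G$ be connected with no split. If $v,w\notin N[u]$, then $[uv]\approx_7[uw]$.*

In a diagram, $[uv]+[uw]$ records whether the chord $u$ separates $v$ from $w$. The proposition says that this bit can be derived in bounded width. The proof combines Gallai's forcing relation for transitive orientations [8] with a construction of splits from components, in the spirit of [10].

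Fix $G$ and $u$, and put $M=N(u)$. Call the components of $G-N[u]$ *bridges*. For each bridge $K$ we use the following notation.

- Fix $w_K\in K$ and put $s_K=[uw_K]$. Free moves turn $[uw]$ into $s_K$ for every $w\in K$.
- Let $S_K$ be the nonempty set of vertices of $M$ with a neighbour in $K$.
- The *cells* of $K$ are the classes of $S_K$ under the relation of having the same neighbours in $K$.

Bridges $K,K'$ are *tied* if $s_K\approx_7s_{K'}$. We must show that all bridges are tied.

For $B\subseteq M$, let $B^+$ consist of $B$ and all vertices of $M$ that are mixed on $B$. The *iterates* of $S_K$ are
$$S_K\subseteq S_K^+\subseteq S_K^{++}\subseteq\cdots.$$
Their union $Z_K$ is the smallest module of $G[M]$ containing $S_K$. For every iterate $B$, the graph $G[B\cup K]$ is connected.

### 3.1 Blocks

For distinct $x,y\in M$ define

$$
q_K(x,y)=\begin{cases}[xy]+[ux]+[uy]&\text{if }x\sim y,\\ [xy]+[ux]+s_K&\text{if }x\not\sim y.\end{cases}
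$$

On edges, $q_K$ does not depend on $K$. We have $q_K(x,y)\approx_3q_K(y,x)$, by $N_1(x,y)$ or $N_3(u;x,y)$. So we can define an equivalence relation on unordered pairs in $M$ by
$$xy\equiv_Kx'y'\iff q_K(x,y)\approx_5q_K(x',y').$$

**Lemma 5.** *If $x,y,z\in M$ are distinct and $A(x,y)=A(x,z)\ne A(y,z)$, then $xy\equiv_Kxz$.*

*Proof.* If $A(x,y)=0$, use $N_2(x;y,z)$. Otherwise add $N_3(x;y,z)$ and then $N_3(u;y,z)$:
$$[xy]+[ux]+[uy]\approx_5[xz]+[yz]+[zy]+[ux]+[uy]\approx_5[xz]+[ux]+[uz].\qquad\square$$

A nonempty set $B\subseteq M$ is a *$K$-block* if $vx\equiv_Kvy$ for all $v\in M\setminus B$ and all $x,y\in B$.

**Lemma 6.** *Every cell of $K$ and every iterate of $S_K$ is a $K$-block.*

*Proof.* For non-adjacent $v\in M$ and $w\in K$, put $\pi(v,w)=[vw]+[uv]+s_K$. We first show that

$$
q_K(v,x)\approx_5\pi(v,w)\qquad\text{whenever }x\in M\text{ and }x\sim w.\tag{2}
$$

If $v\not\sim x$, this is a free move. If $v\sim x$, then

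$$
\begin{aligned}
q_K(v,x)&\approx_5[xv]+[uv]+[xu]&&\text{(free moves)}\\
&\approx_5[xv]+[uv]+[xw]+[uw]+[wu]&&(N_3(x;u,w))\\
&\approx_5[xv]+[uv]+[xw]+s_K+[wv]&&\text{(free moves)}\\
&\approx_5\pi(v,w)&&(N_3(x;v,w)).
\end{aligned}
$$

*The set $S_K$.* Let $v\in M\setminus S_K$. The forms $\pi(v,w)$ with $w\in K$ are related by free moves. So (2) shows that $S_K$ is a $K$-block.

*Cells.* Let $T$ be a cell, let $x,y\in T$, and let $v\in M\setminus T$. Some $w\in K$ satisfies $A(w,v)\ne A(w,x)=A(w,y)$. If $w$ is adjacent to $x$ and $y$, then (2) gives $vx\equiv_Kvy$.

Otherwise $w\sim v$, and (2) gives $q_K(x,v)\approx_5\pi(x,w)$ and $q_K(y,v)\approx_5\pi(y,w)$. Take a shortest path in $K$ from $w$ to a neighbour of $x$. Let its last two vertices be $a$ and $b$, with $b\sim x$. Then

$$
\begin{aligned}
\pi(x,w)&\approx_5[xa]+[xu]+s_K&&\text{(free moves)}\\
&\approx_5[bx]+[ba]+[ax]+[xu]+s_K&&(N_3(b;x,a))\\
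&\approx_5[xb]+[ba]+[au]+[xu]+s_K&&\text{(free moves)}\\
&\approx_5[ub]+[bu]+[ba]+[au]+s_K&&(N_3(x;u,b)).
\end{aligned}
$$

The same path works for $y$ and gives the same final form. Hence $vx\equiv_Kvy$.

*Iterates.* It remains to show that if $B$ is a $K$-block, then so is $B^+$. Let $v\in M\setminus B^+$. Then $A(v,\cdot)$ has a constant value $\alpha$ on $B$. Given $y\in B^+\setminus B$, choose $a,b\in B$ with $A(y,a)=\alpha\ne A(y,b)$.

- If $A(v,y)=\alpha$, then $vy\equiv_Kvb$ by Lemma 5.
- Otherwise $vy\equiv_Kyb\equiv_Kya\equiv_Kva$. The outer steps use Lemma 5, and the middle step holds because $B$ is a block.

All pairs joining $v$ to $B$ are equivalent, so the same now holds for $B^+$. $\square$

### 3.2 Tying two bridges

Adding $[xy]+[ux]$ and using (1) gives the first of two criteria.

**(T1)** If $q_K(x,y)\approx_5q_{K'}(x,y)$ for some non-edge $xy$ in $M$, then $K$ and $K'$ are tied.

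Since $q_K=q_{K'}$ on edges, this implies the second.

**(T2)** If an edge $e$ and a non-edge $f$ in $M$ satisfy both $e\equiv_Kf$ and $e\equiv_{K'}f$, then $K$ and $K'$ are tied.

For distinct bridges, write $K\to K'$ if some vertex of $K'$ is mixed on $Z_K$. In that case $S_{K'}$ meets $Z_K$.

**Lemma 7.** *If $K\to K'$ and $K'\to K$, then $K$ and $K'$ are tied.*

*Proof.* Write $S=S_K$ and $S'=S_{K'}$.

**Case 1: $S\cap S'=\varnothing$.** Since $Z_K$ meets $S'$, there is a last iterate $B$ of $S$ that is disjoint from $S'$. Since $Z_{K'}$ meets $S\subseteq B$, there is a last iterate $B'$ of $S'$ that is disjoint from $B$. Then some vertex of $B'$ is mixed on $B$, and some vertex of $B$ is mixed on $B'$.

For $x,y\in B$ and $x',y'\in B'$, Lemma 6 gives

$$
xx'\equiv_Kyx'\equiv_{K'}yy'\equiv_Kxy'\equiv_{K'}xx'.\tag{3}
$$

Consider the $2\times2$ submatrices of $A$ with rows $x,y\in B$ and columns $x',y'\in B'$.

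*(a) Some such submatrix is a permutation matrix.* Exchanging $x'$ and $y'$ if necessary, assume that $A(x,x')=A(x,y)$. Two applications of Lemma 5 give $xx'\equiv_Kxy\equiv_Kyy'$. By (3), the pairs $xx'$ and $xy'$ are then equivalent for both $K$ and $K'$. Exactly one of them is an edge, so (T2) applies.

*(b) Some such submatrix has exactly one zero.* Say that $xx'$ is the non-edge. The three middle pairs in (3) are edges, on which $q_K=q_{K'}$. Thus $q_K(x,x')\approx_5q_{K'}(x,x')$, and (T1) applies.

*(c) Neither (a) nor (b) holds.* Choose $x\in B$ mixed on $B'$ and $x'\in B'$ mixed on $B$. Choose $y\in B$ and $y'\in B'$ with $A(y,x')\ne A(x,x')$ and $A(x,y')\ne A(x,x')$. Since (a) and (b) fail, $xx'$ is the only edge among the four pairs in (3).

If some $z\in B$ were adjacent to $y'$, then rows $x,z$ and columns $x',y'$ would give (a) or (b). So $y'$ has no neighbour in $B$. It has none in $K$ either, because $y'\notin S$. As $G[B\cup K]$ is connected, a free move turns $[y'x]$ into $[y'y]$. Hence $xy'\equiv_{K'}yy'$.

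Together with (3), this gives $xx'\equiv_{K'}yx'$ and $xx'\equiv_Kyx'$. So (T2) applies.

**Case 2: $S'$ lies in a cell of $K$, or $S$ lies in a cell of $K'$.** By symmetry assume that $S'\subseteq T$, where $T$ is a cell of $K$. Since $K'\to K$, we have $Z_{K'}\not\subseteq T$. Let $B'$ be the last iterate of $S'$ contained in $T$.

Some $v\in M\setminus T$ has a neighbour $x$ and a non-neighbour $y$ in $B'$. Lemma 6, applied to $T$ and to $B'$, gives $vx\equiv_Kvy$ and $vx\equiv_{K'}vy$. So (T2) applies.

**Case 3: neither previous case holds.** Then $S'$ meets $S$ but lies in no cell of $K$, so some $w_1\in K$ is mixed on $S'$. Likewise some $w_1'\in K'$ is mixed on $S$.

For $w\in K$ and $w'\in K'$, put
$$d(w)=[wu]+[ww_{K'}],\qquad d(w')=[w'u]+[w'w_K].$$
If $w$ has a non-neighbour in $S'$, then $u$ and $K'$ lie in one component of $G-N[w]$. So free moves cancel $d(w)$, and we call $w$ *partial*. Similarly, call $w'$ *partial* if it has a non-neighbour in $S$; then free moves cancel $d(w')$. The vertices $w_1$ and $w_1'$ are partial.

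Suppose that $w$ and $w'$ have a common neighbour $x$, necessarily in $M$. Adding $N_3(x;u,w)$, $N_3(x;u,w')$ and $N_3(x;w,w')$ in turn gives

$$
\begin{aligned}
[uw]&\approx_5[xu]+[xw]+[wu]\\
&\approx_5[xw]+[wu]+[xw']+[uw']+[w'u]\\
&\approx_5[uw']+[wu]+[ww']+[w'u]+[w'w].
\end{aligned}
$$

By free moves and symmetry,

$$
s_K\approx_5s_{K'}+d(w)+d(w'),\qquad s_{K'}\approx_5s_K+d(w)+d(w').\tag{4}
$$

Choose $w_2'\in K'$ having a common neighbour with $w_1$, and $w_2\in K$ having a common neighbour with $w_1'$. If $w_2$ or $w_2'$ is partial, then (4) ties $K$ and $K'$.

Otherwise both are adjacent to every vertex of the nonempty set $S\cap S'$. Apply (4) to the pairs $(w_1,w_2')$, $(w_2,w_1')$ and $(w_2,w_2')$, using (1) in the middle step:
$$s_K\approx_5s_{K'}+d(w_2')\approx_7s_K+d(w_2)+d(w_2')\approx_5s_{K'}.\qquad\square$$

### 3.3 Using the absence of splits

**Lemma 8.** *The digraph $\to$ on the bridges is strongly connected.*

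*Proof.* Let $\mathcal R$ be the set of bridges reachable from a given bridge, including that bridge. Put
$$Z=\bigcup_{K\in\mathcal R}Z_K,\qquad X=Z\cup\bigcup_{K\in\mathcal R}K.$$

No vertex outside $X$ is mixed on any $Z_K$ with $K\in\mathcal R$. Indeed, $u$ is adjacent to all of $M$, each $Z_K$ is a module of $G[M]$, and no arc leaves $\mathcal R$.

Since $K\to K'$ implies $Z_K\cap Z_{K'}\ne\varnothing$, these sets $Z_K$ form a connected hypergraph. So no vertex outside $X$ is mixed on $Z$. Also, the vertices of $X\setminus Z$ have no neighbours outside $X$. Thus the edges leaving $X$ form a complete bipartite graph.

As $|X|\ge2$ and $G$ has no split, $V\setminus X=\{u\}$. So $\mathcal R$ contains every bridge. $\square$

**Lemma 9.** *If $K\to K'\to K''$ and $K'\not\to K$, then $K\to K''$.*

*Proof.* Clearly $K''\ne K$, so it suffices to show that $Z_{K'}\subseteq Z_K$. Write $Z=Z_K$ and $Z'=Z_{K'}$. These sets meet, and no vertex of $K$ is mixed on $Z'$.

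If $Z'$ meets $S_K$, then some vertex of $K$ is adjacent to all of $Z'$. So $Z'\subseteq S_K\subseteq Z$.

Otherwise $S_K\subseteq Z\setminus Z'$. Suppose that there is a vertex $z\in Z'\setminus Z$. Since $Z'$ is a module of $G[M]$, every vertex of $Z\cap Z'$ has the same neighbours in $Z\setminus Z'$ as $z$ does. But no vertex of $M\setminus Z$, and in particular not $z$, is mixed on $Z$. So $Z\setminus Z'$ is a module of $G[M]$ containing $S_K$. This contradicts the minimality of $Z$. $\square$

*Proof of Proposition 4.* Suppose that not all bridges are tied. By Lemma 8, some closed directed walk contains two bridges that are not tied. Take a shortest such walk $K_0\to K_1\to K_2\to\cdots$, with cyclic indices chosen so that $K_0$ and $K_1$ are not tied.

By Lemma 7, $K_1\not\to K_0$. So $K_2\ne K_0$, and $K_0\to K_2$ by Lemma 9. Omitting $K_1$ gives a shorter closed walk. Hence $K_2$ is tied to $K_0$, and therefore not to $K_1$.

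Lemmas 7 and 9 now give $K_1\to K_3$. Omitting $K_2$ from the original walk gives a shorter closed walk containing $K_0$ and $K_1$. This is a contradiction. $\square$

## 4. Proof of Theorem 1

**(1)⇒(3).** Evaluating forms at a solution properly 2-colours $\Gamma(G)$.

**(3)⇒(2).** Consecutive forms $f,g$ of a 12-walk have the common neighbour $f+1$ in $\Gamma(G)$, so they have the same colour. But $0$ and $1$ are adjacent.

**(2)⇒(1).** We first make a construction for any connected graph $G$ with no split.

For each vertex $v$ with a non-neighbour, fix one such vertex $v^*$ and put $a_v=[vv^*]$. If $N[v]=V$, put $a_v=0$. By Proposition 4, for each $w\notin N[v]$ there is a constant $c(v,w)$ and a 7-walk from $[vw]$ to $a_v+c(v,w)$. Since the forms $N_2$ have no constant term, we can choose $c(v,\cdot)$ to be constant on each component of $G-N[v]$.

Define a graph $\Sigma$ whose vertices are the ordered pairs of adjacent vertices of $G$. Its edges have weights in $\mathbb F_2$:

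- Join $(x,v)$ to $(v,x)$ with weight $1$.
- For distinct non-adjacent $v,w\in N(x)$, join $(x,v)$ to $(x,w)$ with weight $1+c(v,w)+c(w,v)$.

Put $\varepsilon(x,v)=[xv]+a_x+a_v$. We claim:

$$
\text{an edge $ef$ of $\Sigma$ of weight $t$ gives a 9-walk from $\varepsilon(e)$ to $\varepsilon(f)+t$.}\tag{5}
$$

For edges of the first kind, add $N_1(x,v)$. For the second kind, take three steps:

1. Replace $a_v$ by $[vw]+c(v,w)$. This has width 9 by (1).
2. Add $N_3(x;v,w)$, obtaining $[xw]+a_x+[wv]+c(v,w)+1$.
3. Replace $[wv]$ by $a_w+c(w,v)$, again with width 9.

This proves (5).

Now suppose that $G$ is not a circle graph. The Naji forms of an induced subgraph are Naji forms of $G$. So we may assume that $G$ is a minimal non-circle graph. Then it is connected and has no split, and the construction applies.

Suppose that every closed walk in $\Sigma$ has total weight $0$. Then there is a function $\gamma:V(\Sigma)\to\mathbb F_2$ such that each edge $ef$ has weight $\gamma(e)+\gamma(f)$. Set $\beta=\gamma$ on adjacent pairs and $\beta=c$ on non-adjacent pairs. The forms $N_2$ vanish by the choice of $c$, and the forms $N_1$ and $N_3$ vanish by the choice of weights. This contradicts Naji's theorem.

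So some closed walk in $\Sigma$, based at $e$ say, has weight $1$. By (5), there is a 9-walk from $\varepsilon(e)$ to $\varepsilon(e)+1$. Adding $\varepsilon(e)$ throughout gives a 12-walk from $0$ to $1$. $\square$

We do not claim that 12 is the least possible width.

## 5. Recovering the diagram of a prime graph

Call a construction *effective* if it is both logspace computable and FPC-definable. We use the following standard facts; see [11] for those about FPC.

- First-order constructions on tuples of fixed length are effective. This includes quotients by effective equivalence relations.
- Undirected connectivity is effective. For logspace this is Reingold's theorem [23].
- A composition of a fixed number of effective constructions is effective.

A form with at most 12 variables is encoded by 24 vertices and a bounded number of bits. Equality of forms, and differing by a Naji form, are first-order conditions on these codes.

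Call a form a *short consequence* if a 12-walk leads to it from $0$. Short consequences vanish at every solution, and the set of short consequences is effective. By Theorem 1, **recognition of circle graphs is effective**.

We next recall the geometric solutions [10, 24]. Orient the chords of a diagram of $G$. For a point $t$ of the circle other than an end of $x$, put $\sigma_x(t)=0$ if $t$ lies on the clockwise arc from the head of $x$ to its tail. Otherwise put $\sigma_x(t)=1$. Then $\beta(x,v)=\sigma_x(\text{head of }v)$ is a solution.

We use two known results.

- **Uniqueness** (Bouchet [1]; Traldi [24, §6]). A prime circle graph has a unique diagram, regarded as a cyclic word up to reversal. Every solution arises from an orientation of this diagram or of its mirror image.
- **Gallai's theorem** [8]. Let $H$ have at least four vertices and no module $Z$ with $2\le|Z|<|V(H)|$. Consider the equivalence relation on $E(H)$ generated by relating $xv$ to $xw$ whenever $v\not\sim w$. This relation has only one class.

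Let $p$ be a vertex of a prime circle graph. Start at either end of $p$, go round the diagram in either direction, and list the vertices in order of first appearance. Call the resulting linear order a *reading from $p$*. There are at most four readings, and their set depends only on $(G,p)$.

**Lemma 10.** *If $G$ is prime, then $\Sigma$ has at most two components.*

*Proof.* A module of size between $2$ and $n-2$ would give a split. A module of size $n-1$ requires a vertex $z$ with $N[z]=V$. If there is no such vertex, Gallai's theorem shows that $\Sigma$ is connected.

Otherwise, every module of $G-z$ is a module of $G$, so Gallai's theorem applies to $G-z$. The edges of $G-z$ therefore lie in one component of $\Sigma$. Since $G-z$ has only trivial modules, its complement is connected. So the edges at $z$ also lie in one component. $\square$

**Proposition 11.** *For a prime circle graph $G$ and a vertex $p$, the set of readings from $p$ is effective. In FPC, it is given as a family of orders indexed by parameter tuples of fixed length.*

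*Proof.* Call a solution *normalized* if $\beta(v,p)=0$ for all $v\ne p$. Consider the following procedure.

1. Choose at most seven variables and values for them. Also set $[vp]=0$ for all $v\ne p$.
2. Perform two rounds of this rule: whenever a short consequence contains exactly one unassigned variable, solve for that variable.
3. Discard the choice unless the result is a single-valued, total, normalized solution.

This procedure is first-order in the chosen parameters and the set of short consequences.

We claim that it produces every normalized solution $\beta$. Take representatives $e_1,e_2$, possibly equal, of the components of $\Sigma$. Choose the variables of $a_p$, $\varepsilon(e_1)$ and $\varepsilon(e_2)$, with their values under $\beta$. By Proposition 4, (1) and (5), the following are short consequences after adding suitable constants:
$$[vw]+a_v\quad(w\notin N[v]),\qquad\quad \varepsilon(e)+\varepsilon(e_i)\quad(e\text{ in the component of }e_i).$$
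The first round determines every remaining $a_v$. It does so from $[vp]+a_v$ if $v\not\sim p$, and from $\varepsilon(v,p)+\varepsilon(e_i)$ if $v\sim p$. The second round determines all other variables. This proves the claim.

Now let $\beta$ be a solution. It comes from an oriented diagram, which we recover by an argument similar to one in [24, §2]. The $2n$ chord ends cut the circle into $2n$ gaps, and each gap has a vector $(\sigma_x)_{x\in V}$. Distinct gaps have distinct vectors. Otherwise no chord would separate the two gaps, and $G$ would be disconnected.

Write $(v,0)$ and $(v,1)$ for the head and tail of $v$. The gap immediately after $(v,i)$ has
$$\sigma_v=i,\qquad\sigma_x=\beta(x,v)+iA(x,v)\quad(x\ne v).$$
The gap immediately before $(v,i)$ has the same vector, except that $\sigma_v=i+1$. So the clockwise successor relation on ends is first-order in $\beta$. Connectivity along this cycle then gives the clockwise reading from the head of $p$.

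Finally, every reading arises from a normalized solution. Choose the orientation of $p$, and the diagram or its mirror image, to match the reading. Then orient each other chord $v$ so that $\beta(v,p)=0$. $\square$

## 6. The split tree

Let $G$ be connected with $n\ge2$, and fix $r\in V$. For $X\subseteq V$, let $\partial X$ be the set of vertices of $X$ with a neighbour outside $X$.

A *side* is a nonempty set $X\subseteq V\setminus\{r\}$ such that the edges leaving $X$ form a complete bipartite graph. A side is *strong* if every side either contains it, is contained in it, or is disjoint from it. Under inclusion, the strong sides form the *split tree*. Its root is $V\setminus\{r\}$ and its leaves are the singletons.

For an internal node $X$ with children $X_1,\dots,X_d$, put $X_0=V\setminus X$. Let $H_X$ be the graph on $\{X_0,\dots,X_d\}$ in which two sets are adjacent if an edge of $G$ joins them. In that case the edges between $X_i$ and $X_j$ are exactly the pairs in $\partial X_i\times\partial X_j$. Thus $H_X$ is isomorphic to an induced subgraph of $G$.

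We use the rooted form of Cunningham's decomposition theorem [7]; see also [5].

> Each $H_X$ is prime, complete, or a star. In the last two cases $X$ is called *degenerate*. The sides are exactly the nodes of the split tree and the nonempty unions of children of a degenerate node.

**Proposition 12.** *For every connected graph $G$ and vertex $r$, the split tree and the graphs $H_X$ are effective.*

*Proof.* **Step 1: reduction to reachability.** Following Cunningham [7], define for each ordered edge $(x,y)$ a digraph $D_{xy}$ on $V$. For $v\ne w$, it has an arc $v\to w$ when
$$A(v,w)\ne A(v,y)A(x,w).$$
Suppose that $x\in X$ and $y\notin X$. Then the edges of $G$ leaving $X$ form a complete bipartite graph if and only if no arc of $D_{xy}$ leaves $X$.

For $a,b\ne r$, let $\langle a,b\rangle$ be the smallest side containing both. It follows that $c\notin\langle a,b\rangle$ if and only if, for some ordered edge $(x,y)$, no vertex of $\{c,r,y\}$ is reachable from $\{a,b,x\}$ in $D_{xy}$.

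**Step 2: reachability in $D_{xy}$ is effective.** Give each vertex $v$ the *type* $(A(v,x),A(v,y))\in\mathbb F_2^2$. Two vertices $v,w$ are joined by exactly one arc precisely when
$$A(v,y)A(x,w)+A(w,y)A(x,v)=1.$$
This holds precisely when their types are distinct and both nonzero. All other pairs are joined by both arcs or by neither.

Contract the components of the undirected graph of two-way arcs. This is effective and preserves reachability. Components containing only the zero type become isolated vertices. Two other components are non-adjacent exactly when each contains just one nonzero type, and it is the same type for both.

So, apart from isolated vertices, the underlying graph of the contracted digraph is complete multipartite. Let $B_j(k)$ be the set of vertices at directed distance at most $j$ from $k$ in this digraph. Let $R$ be the set of vertices reachable from a vertex $s$. We claim that $R=B_4(k)$ for some $k$. This is the 4-king theorem for multipartite tournaments (see [22]), and we include its proof.

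If $s$ has no in-neighbour in $R$, then it has an arc to every vertex of $R$ outside its own part. Hence $R=B_2(s)$. The same conclusion holds if $s$ is isolated.

Otherwise every vertex of $R$ has an in-neighbour in $R$. Choose $k\in R$ maximizing $|B_2(k)|$. Suppose that some $t\in R\setminus B_3(k)$ lies outside the part of $k$. Then $t\to k$. For any path $k\to a\to b$, the vertex $t$ is adjacent to $a$ or to $b$, and that arc must leave $t$. So $B_2(t)\supseteq B_2(k)\cup\{t\}$, a contradiction.

Thus $B_3(k)$ contains all vertices of $R$ outside the part of $k$. Each remaining vertex of $R$ has an in-neighbour among these. This proves the claim.

Consequently, $t$ is reachable from $s$ if and only if $t$ lies in every set $B_4(k)$ that contains $s$ and has no arc leaving it. This is a first-order condition. (The same device is used for tournaments in [20].)

**Step 3: the tree.** By Steps 1 and 2, the relation $c\in\langle a,b\rangle$ is effective. For distinct $a,b\ne r$, let $X$ be their lowest common ancestor. We claim that
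$$X=\langle a,b\rangle\cup\{c\ne r: b\notin\langle a,c\rangle\}.$$

We have $\langle a,b\rangle\subseteq X$, and $X\subseteq\langle a,c\rangle$ whenever $c\notin X$. This gives the inclusion $\supseteq$.

If $H_X$ is prime, then $\langle a,b\rangle=X$. If $X$ is degenerate, then $\langle a,b\rangle$ is the union of the two children containing $a$ and $b$, and every $c$ in another child satisfies $b\notin\langle a,c\rangle$. This gives the inclusion $\subseteq$.

So the nodes are effectively described by pairs of vertices. The parent relation and the graphs $H_X$ are then first-order. $\square$

For a node $X$, let $G_X$ be the graph $G[X]$ with the subset $\partial X$ marked. We record two facts.

**(S1)** $G_X$ determines the subtree rooted at $X$, including each graph $H_Y$ with its distinguished vertex $Y_0$. Indeed, whether a set $Y\subseteq X$ is a side depends only on $G_X$.

**(S2)** $H_X$, its vertex $X_0$, and the marked graphs $G_{X_i}$ determine $G_X$. One joins $\partial X_i$ completely to $\partial X_j$ for adjacent children, and marks those sets $\partial X_i$ for which $X_i$ is adjacent to $X_0$.

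When $G$ is a circle graph and $H_X$ is prime, a *reading of $X$* means a reading of $H_X$ from $X_0$.

## 7. Proof of Theorem 2

Recognition in logspace was shown in Section 5. Let $G$ be a circle graph. For now assume that it is connected with $n\ge2$, and fix $r$.

### Canonical labelling

We use Lindell's logspace canonization of rooted trees [18]. It also applies to trees with string labels, since labels can be encoded by attached subtrees.

Call a child $X_i$ of $X$ *heavy* if $|X_i|>|X|/2$, and *light* otherwise. Treating a heavy child separately is an idea from Lindell's algorithm. Define a labelled rooted tree $U(X)$ recursively.

- If $X$ is a leaf, then $U(X)$ is a single vertex.
- If $X$ is degenerate, label the root "complete" or "star" and attach all the trees $U(X_i)$. If a child is the centre of the star, mark the edge to it.
- If $H_X$ is prime, label the root "prime". If there is a heavy child, attach its tree directly by a marked edge. For each reading of $X$, attach an *option vertex*, labelled by the adjacency matrix of $H_X$ in that order. Below each option vertex attach a copy of $U(X_i)$ for each light child $X_i$. Label that edge by the position of $X_i$ in the reading.

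By (S1), $G_X\cong G_{X'}$ implies $U(X)\cong U(X')$, even for nodes of different graphs.

A downward path in the split tree enters at most $\log_2n$ light children, and each node has at most four readings. A vertex of $U(X)$ is therefore specified by a node of the split tree and at most $1+\log_2n$ choices among four options. These names have $O(\log n)$ bits. Their validity, parents and labels can be computed by following paths in the split tree. By Propositions 11 and 12, $U(X)$ is computable in logspace.

Lindell's algorithm gives each rooted subtree a string, its *key*, that characterizes its isomorphism type. Order the children of each node of the split tree as follows.

- At a degenerate node, put the centre of the star first if it is a child. Sort the other children by the keys of their trees.
- At a prime node, use a reading whose option subtree has the least key.

Break ties using the input numbering. The left-to-right order of the leaves gives a logspace computable order on each node $X$.

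We claim that if $U(X)\cong U(X')$, then the order-preserving bijection $X\to X'$ is an isomorphism $G_X\to G_{X'}$. The chosen orders give $H_X$ and $H_{X'}$ the same adjacency matrix, and corresponding children have isomorphic trees. At a prime node this includes the heavy child, whose position is the one child position missing from the edge labels below the option vertex. The claim follows by induction and (S2).

Putting $r$ first gives a canonical labelling of $(G,r)$. Choose $r$ to make the resulting adjacency matrix lexicographically least. For a disconnected graph, sort the components by their canonical matrices. This gives a canonical labelling in logspace.

### A chord diagram

We represent diagrams by words in which each letter occurs twice. Each $H_X$ has a logspace computable diagram, which we write as $X_0W^1X_0W^2$. For prime nodes it is supplied by the proof of Proposition 11, and for complete graphs and stars it is immediate.

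Define words $\omega^1(X)$ and $\omega^2(X)$ recursively. For a leaf $\{v\}$, both are $v$. For an internal node, obtain them from $W^1$ and $W^2$ by replacing the first and second occurrences of each $X_i$ in $W^1W^2$ by $\omega^1(X_i)$ and $\omega^2(X_i)$, respectively.

By induction, $\omega^1(X)\omega^2(X)$ is a diagram of $G[X]$, and $\partial X$ is the set of letters that occur in both words. Indeed, for $i\ne j$, letters $v\in X_i$ and $w\in X_j$ alternate exactly when $v\in\partial X_i$, $w\in\partial X_j$, and $X_i,X_j$ alternate.

So for the root $X$, the word $r\,\omega^1(X)\,r\,\omega^2(X)$ is a diagram of $G$. It is output in logspace by traversing an ordered forest with nodes $(Y,1)$ and $(Y,2)$. Diagrams of components are concatenated. Applying this algorithm to the canonically relabelled graph gives a canonical diagram.

### Hardness

Trees are circle graphs, and tree isomorphism is $\mathsf L$-hard [15]. So circle graph isomorphism is $\mathsf L$-hard.

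For recognition, we reduce from deciding whether two vertices $s,t$ of a forest are connected. This problem is $\mathsf L$-complete [6], and $\mathsf L$ is closed under complement.

Let $F$ consist of the path $1,2,3,4,5$ and a vertex $h$ adjacent to all five of its vertices. It has the diagram $h\,1\,3\,2\,5\,4\,h\,5\,3\,4\,1\,2$. Take the disjoint union of $F$ and the forest, and add the edges $1s$ and $5t$.

If $s$ and $t$ are not connected in the forest, the result arises from $F$ by repeatedly adding pendant or isolated vertices. So it is a circle graph.

Otherwise it contains an induced subdivision of the wheel $W_5$. Circle graphs are closed under local complementation and vertex deletion, which together undo subdivisions, and $W_5$ is not a circle graph [2]. So the result is not a circle graph. $\square$

## 8. Proof of Theorem 3

The class of circle graphs is FPC-definable by Section 5. For canonization we use the Immerman–Vardi theorem: every polynomial-time operation on relations over the ordered number sort is FPC-definable (see [11]).

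For a connected circle graph with root $r$, define a bracketed string $\operatorname{code}(X)$ for each node of the split tree.

- A leaf has a fixed one-symbol code.
- At a degenerate node, record whether $H_X$ is complete, a star centred at $X_0$, or a star centred at a child. Then list the code of the central child, if there is one. Then list the codes of the other children in lexicographic order, with multiplicity.
- At a prime node, form for each reading the adjacency matrix of $H_X$ followed by the codes of the children, both in that order. Take the lexicographically least of these strings and tag it as prime.

By (S1), $\operatorname{code}(X)$ depends only on the isomorphism type of $G_X$. By (S2), a copy of $G_X$ can be built from it in polynomial time. Codes have length $O(n^2)$, because $\sum_X|V(H_X)|=O(n)$.

By Proposition 12, nodes are represented by pairs of vertices. Represent positions in a string by tuples of numbers. All codes can then be stored in one relation of fixed arity. We define this relation by an inflationary induction that treats a node once all its children have been treated.

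Each step of the induction is FPC-definable. Lexicographic comparison of stored strings is first-order. Counting gives the ranks and multiplicities of the children's codes, and concatenation is then an operation on the number sort. At a prime node, the minimum is taken over the parameter tuples of Proposition 11.

For each component, take the least root code over all choices of $r$, giving an isolated vertex a special code. Sort the component codes, with multiplicity, and decode the result. This defines in FPC a copy of $G$ on the number sort, which is the required canonization. Applying the Immerman–Vardi theorem to this copy shows that every isomorphism-invariant polynomial-time property of circle graphs is FPC-definable.

Finally, for any finite set of FPC formulas without free vertex variables, there is a $k$ such that graphs not distinguished by $k$-dimensional WL agree on those formulas, for all values of their free number variables [4, 11]. Apply this to the formulas defining the class and its canonization.

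If $G$ is a circle graph and $k$-dimensional WL does not distinguish $G'$ from $G$, then $G'$ is a circle graph with the same canonical copy. Hence $G'\cong G$. $\square$
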